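# Disorder-Induced Change of the Pairing Gap across the BCS-BEC Crossover in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complete first-order effect of white-noise disorder on the pairing field of a two-dimensional (2D) Fermi superfluid, in mean-field theory at zero temperature. The static response at any wave vector reduces to single integrals of elementary functions. With these we prove that disorder raises the mean-square gap, and hence Tan's contact, at every binding energy. The mean gap is lowered whenever the chemical potential is non-positive. In the BCS limit it is raised by the fraction $\ln^2(E_F/\Delta)/(3\pi k_F\ell)$, where $\ell$ is the mean free path.

## 1. Introduction

Anderson's theorem says that nonmagnetic impurities leave a uniform BCS gap essentially unchanged [1]. In a Bose gas the same impurities deplete the condensate [2]. The BCS-BEC crossover connects these two situations, and in 2D its clean mean-field ground state is known in closed form [3].

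Orso [4] introduced weak disorder into the three-dimensional crossover by expanding the action to second order in the potential and the pairing field. Khan and Tanatar [5] applied this scheme in 2D. Their numerical solution gave a depleted gap on the BEC side, an enhanced gap for $0\lesssim\ln(k_Fa_{2D})\lesssim1$, and almost no change on the BCS side. Iskin [6] has extended the scheme to the Hubbard model, and Refs. [7,8] treat the normal state and the vicinity of $T_c$. For weakly coupled superconductors, Zhitomirsky and Walker [9] found that Friedel oscillations of the gap raise $T_c$. They estimated that the effect carries two logarithms in 2D, without obtaining its coefficient.

In Refs. [4–6] disorder enters the number equation, while the gap equation keeps its clean form. However, the disorder term of the thermodynamic potential depends on the gap, so it changes the gap equation at the same order. Moreover, an inhomogeneous gap has a mean and a root-mean-square value, and these also differ at that order.

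Here we keep all terms of first order in the disorder strength and compute both averages. We prove that the enhancement of the mean-square gap extends over the entire crossover. We also prove that the mean-gap correction changes sign, and we find the leading coefficients in both limits. Section 2 evaluates the response functions, and Section 3 states and derives the results.

## 2. The Model

We set $\hbar=2m=1$. The density of states per spin is $\nu=1/4\pi$ and the density is $n=2\nu E_F$. For a real pairing field the mean-field grand potential is

$$\Omega=\int d^2r\,\frac{\Delta(\mathbf r)^2}{g}+\mathrm{Tr}\,h-\tfrac12\mathrm{Tr}\,|h\tau_3+\Delta(\mathbf r)\tau_1|,\qquad h=-\nabla^2+V-\mu .$$

The $\tau_i$ are Pauli matrices, and $1/g=\sum_k(2k^2+\epsilon_b)^{-1}$ defines the binding energy $\epsilon_b$. The potential $V$ has zero mean and power spectrum $\gamma$ up to a cutoff $\Lambda\to\infty$. The Born mean free path is given by $k_F\ell=E_F/(\pi\nu\gamma)$. An overline denotes the disorder average.

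Without disorder, $\mu=E_F-\epsilon_b/2$ and $\Delta^2=2E_F\epsilon_b$ [3]. Below, $\Delta$ without an argument or overline is this clean gap. As functions of the kinetic energy $\epsilon$ we define

$$\xi=\epsilon-\mu,\qquad E=\sqrt{\xi^2+\Delta^2},\qquad Z=E+\xi,\qquad v^2=\frac{E-\xi}{2E}.$$

Then $E_0\equiv E(0)=E_F+\epsilon_b/2$, and the clean gap equation reads $Z(0)=\epsilon_b$.

Write $\Delta(\mathbf r)=\Delta+d(\mathbf r)$. Second-order perturbation theory gives the quadratic form of Ref. [4], per unit area,

$$\delta\Omega=\nu\sum_{\mathbf q}\left[-a|V_q|^2+2b\,\mathrm{Re}(V_q^*d_q)+c|d_q|^2\right],$$

$$a=\tfrac12\int_k(EE'-\xi\xi'+\Delta^2)\mathcal G,\qquad b=\tfrac{\Delta}{2}\int_k(\xi+\xi')\mathcal G,\qquad c=c_0+J,$$

$$c_0=\tfrac14\int_k(\xi-\xi')^2\mathcal G,\qquad J=\Delta^2\int_k\mathcal G,\qquad \mathcal G=\frac1{EE'(E+E')}.$$

Here $\int_k=\pi^{-1}\int d^2k$, and unprimed and primed quantities refer to $\mathbf k\pm\mathbf q/2$. The minimum lies at $d_q=-bV_q/c$. The second-order shift of the uniform gap does not affect $\Omega$ at this order, by stationarity.

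The leading correction to $\Omega$ at fixed $\mu$ equals the correction to the energy density $\mathcal E$ at fixed $n$. With $p=q^2/4$ and $\chi=a+b^2/c$, we therefore have

$$\delta\mathcal E=-4\nu^2\gamma\int_0^{\Lambda^2/4}\chi\,dp,\qquad \overline{\Delta^2}-\overline{\Delta}^{\,2}=4\nu\gamma\int_0^\infty\frac{b^2}{c^2}\,dp. \tag{1}$$

The Hellmann–Feynman theorem, with $\epsilon_b\,\partial g^{-1}/\partial\epsilon_b=-\nu/2$, gives

$$\overline{\Delta^2}=-\frac2\nu\,\epsilon_b\frac{\partial\mathcal E}{\partial\epsilon_b}\Big|_n . \tag{2}$$

This is the mean-field form of Tan's relation [10,11], so $\overline{\Delta^2}$ is proportional to the contact. It includes the shift of the gap equation automatically.

The small-$q$ expansion of the pair kernels is known [12]. We need them at all $q$. Let $\langle\cdots\rangle=\int_0^1du\,(\cdots)$, evaluated at $\epsilon=(1-u^2)p$, and put $t=2(p-\epsilon)$. We claim that

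$$a=\langle v^2\rangle,\qquad b=\frac\Delta2\beta,\qquad \beta=\Big\langle\frac1E\Big\rangle, \tag{3}$$

$$c_0=\frac12\ln\Big(1+\frac{2p}{\epsilon_b}\Big),\qquad J=\Big\langle\frac{\Delta^2}{2E(Z+t)}\Big\rangle . \tag{4}$$

The function $c_0$ is the static kernel for phase fluctuations. It thus keeps its two-body vacuum form at every density.

For Eq. (3), the integrands of $a$ and $b$ equal $-[f(\epsilon)-f(\epsilon')]/(\epsilon-\epsilon')$, with $f=v^2$ and $f=\Delta/2E$ respectively. The usual Feynman parametrization turns this into

$$-\frac12\int_{-1}^1du\;f'\big((\mathbf k+u\mathbf q/2)^2+(1-u^2)p\big).$$

Integration over $\mathbf k$ gives $\langle f\rangle$.

For $c_0$, both sides of the claimed formula are real-analytic in $\mu$ at fixed $p,\Delta>0$, with $\epsilon_b=E_0-\mu$. It suffices to take $\mu<0$, where $\xi+\xi'>0$. Use $\mathcal G=(1/E-1/E')/(\xi'^2-\xi^2)$, interchange the two momenta in one term, and average over angles. The result is

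$$c_0=\frac12\int_k\frac1E\Big(1-\frac{2\xi}{\xi+\xi'}\Big)=\frac12\int_{-\mu}^\infty\frac{d\xi}{E}\Big(1-\frac{\xi}{\sqrt{\xi^2+4p(p-\mu)}}\Big).$$

The last integrand has the primitive $\ln Z-\ln\big[E+\sqrt{\xi^2+4p(p-\mu)}\big]$, which gives the formula.

For $J$, put $X=\mathbf k\cdot\mathbf q$, with $\mathbf q$ along $x$. Then $\xi,\xi'=X^2/4p+k_y^2+p-\mu\pm X$, and

$$\sqrt p\,J=\frac{\Delta^2}{2\pi}\int dX\,dk_y\,\mathcal G,\qquad c_0=\int_kX^2\mathcal G.$$

Let $\mathcal L=\partial_p+\partial_\mu$ at fixed $\Delta$. In the first integral $\mathcal L$ acts only on $X^2/4p$, so

$$\mathcal L(\sqrt p\,J)=\frac{\Delta^2\,\partial_\mu c_0}{4p^{3/2}}=\frac{\Delta^2}{4\sqrt p\,E_0(\epsilon_b+2p)}. \tag{5}$$

Integrating from $p=0$ along a line of constant $p-\mu$ completes Eq. (4).

We describe the coupling by

$$\sigma=\frac{\epsilon_b}{\epsilon_b+2E_F}\in(0,1),\qquad \eta=1-\sigma,\qquad y=\frac\sigma\eta=\frac{\epsilon_b}{2E_F}.$$

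The BCS limit is $\sigma\to0$ and the BEC limit is $\sigma\to1$. Inside the integrals over $p$ we now measure energies in units of $E_0$. In these units

$$\mu=1-2\sigma,\quad E_F=\eta,\quad\Delta^2=4\sigma\eta,\quad E^2=(1-\epsilon)^2+4\sigma\epsilon,\quad c_0=\tfrac12\ln(1+p/\sigma).$$

We abbreviate $D=\beta/c$ and $r=\sigma/(\sigma+p)$.

## 3. Results and Discussion

### Ground State Energy and Pairing Gap

Interchanging the two integrations gives, for large $\Lambda$,

$$4\int_0^{\Lambda^2/4}a\,dp\to2\int_0^\infty v^2\ln(\Lambda^2/\epsilon)\,d\epsilon .$$

This integral is elementary after substituting $\epsilon=E_F(1-z)(z+y)/z$, for which $v^2d\epsilon=-E_F\,dz$. Equation (1) becomes

$$\frac{\delta\mathcal E}{n}=-\frac{E_F}{\pi k_F\ell}\left[\ln\frac{\Lambda^2}{E_F}+1-(1+y)\ln(1+y)+y\ln y+2\sigma\int_0^\infty\beta D\,dp\right]. \tag{6}$$

The cutoff only shifts the single-particle energy origin, and it drops out of Eq. (2). To first order in $\gamma$ at fixed density, write

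$$\frac{\overline{\Delta^2}}{\Delta^2}=1+\frac{\mathcal A}{\pi k_F\ell},\qquad \frac{\overline\Delta^{\,2}}{\Delta^2}=1+\frac{\mathcal B}{\pi k_F\ell}.$$

Equations (1), (2) and (6), with $y\partial_y=\sigma\eta\,\partial_\sigma$, yield

$$\mathcal A=2\eta^2T-\ln\frac1\sigma,\qquad \mathcal B=\mathcal A-\eta\int_0^\infty D^2dp, \tag{7}$$

$$T=\partial_\sigma\Big(\sigma\int_0^\infty\frac{\beta^2}{c}dp\Big)=\int_0^\infty\left(D\langle\psi\rangle+D^2\dot c\right)dp. \tag{8}$$

Here $\dot c=-\sigma\partial_\sigma c$ and $\psi=(1+2\sigma\partial_\sigma)E^{-1}=(1-\epsilon)^2/E^3$.

The term $-\ln(1/\sigma)$ is the entire effect if the gap is constrained to be uniform, and it is always negative. The term containing $T$ comes from the adjustment of the gap to the potential. Our results are the following.

**(A)** $\mathcal A>0$ for every $\epsilon_b/E_F\in(0,\infty)$.

**(B)** $\mathcal B<0$ whenever $\mu\le0$, that is, for $\epsilon_b\ge2E_F$.

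**(C)** In the BCS limit, both $\mathcal A$ and $\mathcal B$ equal $\frac23L^2+O(L)$, where $L=\frac12\ln(1/\sigma)=\ln(E_F/\Delta)+O(1)$. In the BEC limit, $\mathcal A\sim6E_F/\epsilon_b$ and $\mathcal B\to-2$.

By continuity, (B) and (C) imply that $\mathcal B$ changes sign at a positive chemical potential.

### Bounds on the Response Functions

The proof of (A) needs lower bounds on $D$ and $\dot c$.

*Lower bound on $D$.* The quantity $Z+t$ decreases from $2(\sigma+p)$ to $Z(p)$ as $\epsilon$ goes from $0$ to $p$. Hence

$$\eta r\beta\le J\le R(p)\beta,\qquad R=\tfrac12(E-\xi). \tag{9}$$

The identity $4pR(p)=1-[E(p)-p]^2$ gives $R(p)\le1/4p$. Convexity of $R$ gives $R(p)\le\eta-(1-\sqrt\sigma)p$ on $[0,1]$.

Next we show that

$$c_0\le p\beta\qquad\text{for }p\ge\mu. \tag{10}$$

Put $x_0=\eta p/(p+\sigma)$. Then $Z(p+x_0)=2(p+\sigma)$, and $d\ln Z=d\epsilon/E$ implies $2c_0=\int_0^{p+x_0}d\epsilon/E$. For $p\ge\mu$ we have $x_0\le p$ and $E(p-x)\le E(p+x)$. Therefore

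$$2p\beta-2c_0=\int_0^p\frac{\sqrt{p/x}-1}{E(p-x)}dx-\int_0^{x_0}\frac{dx}{E(p+x)}\ge\int_0^p\frac{\sqrt{p/x}-2}{E(p+x)}dx.$$

In the last integral, $\sqrt{p/x}-2$ and $1/E(p+x)$ both decrease with $x$, and the former has zero mean. Chebyshev's integral inequality proves Eq. (10).

Define $\kappa=\frac12+\frac12\ln(1/2\sigma)$ for $\sigma\le\frac12$, and $\kappa=\eta$ otherwise. Then $\kappa-\eta=\max_{p\ge0}(c_0-p)\ge0$. For $p<\mu$ we have $E\le1$, so $\beta\ge1$ and $c_0/\beta\le p+\kappa-\eta$. Together with Eqs. (9) and (10), this gives

$$\frac1D\le\kappa+\sqrt\sigma\,p\quad(p\le1),\qquad \frac1D\le p+\frac1{4p}\quad(p\ge1). \tag{11}$$

*Lower bound on $\dot c$.* Write $J=\langle j\rangle$, with $j=v^2\rho$ and $\rho=Z/(Z+t)$. Differentiation gives

$$\dot c=\frac{1-r}2+\langle\dot j\rangle,\qquad \dot j=j\,(y-1+w+\rho\theta), \tag{12}$$

where $w=2\sigma\epsilon/E^2\le\frac12$ and $\theta=\sigma\partial_\sigma\ln Z\ge0$. The identities $2\epsilon Z=(E+\epsilon)^2-1$ and $4\sigma\epsilon=E^2-(1-\epsilon)^2$ imply

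$$1-\theta=\frac{\epsilon(E+\epsilon-1)}{E(E+\epsilon+1)}\ge0,\qquad w=\frac{(E+\epsilon-1)(E+1-\epsilon)}{2E^2}.$$

For $\epsilon\le1$ it follows that $w\ge(E+\epsilon-1)/2E\ge1-\theta$. Thus

$$\dot j\ge yj-v^2\rho(1-\rho)\qquad(\epsilon\le1). \tag{13}$$

First take $p\le1$. We claim that $\langle\rho(1-\rho)\rangle\le(1-r)/2$. For $p\ge\sigma$ this holds because the right side is at least $\frac14$. For $\zeta=p/\sigma\le1$ we have $t/Z\le u^2\zeta\le1$, so

$$\rho(1-\rho)\le\frac{u^2\zeta}{(1+u^2\zeta)^2}\le\frac{u\zeta}{1+\zeta}=u(1-r).$$

The second inequality follows from $(1+u^2\zeta)^2-u(1+\zeta)\ge1-u+u\zeta(2u-1)\ge0$. Integrating over $u$ proves the claim.

Now use $v^2\le\eta$, Eq. (9), and $\beta\ge\frac12$, which holds because $E\le1+\epsilon\le2$. Equations (12) and (13) give $\dot c\ge\sigma(1-r)/2+\sigma r\beta\ge\sigma/2$.

Next take $p\ge1$, and let $(z)_+=\max(z,0)$. For $\epsilon\le1$, Eq. (13) gives $\dot j\ge-\frac14(1-y)_+^2$. For $\epsilon>1$ put $x=(\epsilon-1)/E\in(0,1)$. Then $w=(1-x^2)/2$ and $j\le v^2\le(1-x)/2$, so again

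$$\dot j\ge-\tfrac14(1-x)(1+x-2y)_+\ge-\tfrac14(1-y)_+^2 .$$

Also $(1-r)/2\ge\frac14+\frac1{4(1+2y)}$ and $(1+2y)(1-y)_+^2\le1$. We have shown that

$$\dot c\ge\frac\sigma2\quad(p\le1),\qquad \dot c\ge\frac14\quad(p\ge1). \tag{14}$$

### Enhancement of the Mean-Square Gap

We split Eq. (8) at $p=1$ and bound the four resulting pieces. Put $s=\sqrt\sigma$. Since $\int_0^1d\epsilon/E=\ln(1+1/s)$ and $\psi(1/\epsilon)=\epsilon\psi(\epsilon)$, we have

$$G\equiv\int_0^1\psi\,d\epsilon=\int_1^\infty\psi\,\frac{d\epsilon}\epsilon=\ln\Big(1+\frac1s\Big)-\frac1{1+s}.$$

For $p\ge1$, Eq. (11) implies $D\ge p^{-1}-p^{-3}/4$ and $D^2\ge p^{-2}-p^{-4}/2$. Interchanging integrations gives

$$\int_1^\infty D\langle\psi\rangle\,dp=\int_0^\infty d\epsilon\,\psi(\epsilon)\int_{\max(1,\epsilon)}^\infty\frac{D\,dp}{2\sqrt{p(p-\epsilon)}}.$$

For $\epsilon\ge1$ the inner integral is at least $1/\epsilon-2/(15\epsilon^3)\ge13/(15\epsilon)$. For $\epsilon\le1$ it is at least $\int_1^\infty D\,dp/2p\ge11/24$. With Eq. (14),

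$$\int_1^\infty\left(D\langle\psi\rangle+D^2\dot c\right)dp\ge\frac{53}{40}G+\frac5{24}.$$

For $p\le1$, consider the probability density $\frac{45}{23}(1-\epsilon)^2$ on the square $0\le p,u\le1$. Under it, $E^2$ has mean $(563+580\sigma)/805$ and $p$ has mean $17/46$. The function $x_1^{-3/2}x_2^{-1}$ is jointly convex, so Jensen's inequality and Eq. (11) give, after rounding in the safe direction,

$$\int_0^1D\langle\psi\rangle\,dp\ge U_1\equiv\frac{0.511}{(0.7+0.721\sigma)^{3/2}(\kappa+0.37s)}.$$

Equations (11) and (14) also give

$$\int_0^1D^2\dot c\,dp\ge U_2\equiv\frac{\sigma}{2\kappa(\kappa+s)}.$$

By Eq. (7), statement (A) now follows from the elementary inequality

$$U_1+U_2>F(\sigma)\equiv\frac{\ln(1/\sigma)}{2\eta^2}-\frac{53}{40}G-\frac5{24}. \tag{15}$$

*The case $\sigma\ge\frac12$.* Using $\ln(1/\sigma)\le\eta/s$, we find

$$\frac{\ln(1/\sigma)}{2\eta^2}-U_2\le\frac{1+s}{2s(1+s-s^2)}\le1 .$$

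The last step is equivalent to $(1-s)(2s^2-1)\ge0$. As $G\ge\ln2-\frac12$, we obtain $F-U_2<0.54$.

Since $s\le(1+\sigma)/2$, the denominator of $U_1$ is at most $(0.7+0.721\sigma)^{3/2}(1.185-0.815\sigma)$. This expression decreases on $[\frac12,1]$ and is below $0.85$ at $\sigma=\frac12$. Hence $U_1>0.60$, and Eq. (15) holds.

*The case $\sigma\le\frac12$.* We first show that $F$ increases. Differentiation gives

$$2\sigma\eta^2F'=-1+\frac{2\sigma\ln(1/\sigma)}{\eta}+\frac{53}{40}(1-s)^2 .$$

Insert the standard bound $\ln(1/s)\ge3(1-s^2)/(1+4s+s^2)$ and replace $53/40$ by $1.3$. Then

$$(1+4s+s^2)\,2\sigma\eta^2F'\ge0.3-1.4s+3.2s^2+2.6s^3+1.3s^4>0,$$

because the quadratic part has negative discriminant.

Furthermore, $U_2$ increases with $s$ and $\kappa+0.37s$ decreases. On an interval $[s_1,s_2]$ we may therefore evaluate $F$ and $0.7+0.721\sigma$ at $s_2$, and the remaining quantities at $s_1$. The resulting values of these elementary functions are:

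| Range of $s$ | $U_1+U_2$ exceeds | $F$ is below |
|---|---|---|
| $(0,\,0.04]$ | 0 | −0.022 |
| $[0.04,\,0.15]$ | 0.248 | 0.231 |
| $[0.15,\,1/3]$ | 0.354 | 0.340 |
| $[1/3,\,1/2]$ | 0.477 | 0.452 |
| $[1/2,\,5/8]$ | 0.618 | 0.607 |
| $[5/8,\,1/\sqrt2]$ | 0.798 | 0.787 |

Equation (15) holds on every interval, which proves (A).

### Depletion of the Mean Gap

We first derive a form of $\mathcal A$ that contains no derivatives. The quantity $K=4\int_0^\infty(b^2/c)\,dp$ is homogeneous of degree one in $(\mu,\Delta)$, so it is $E_F$ times a function of $y$. At fixed $\Delta$ we have $\partial_\mu E_F=E_F/E_0$ and $\partial_\mu y=-2y/E_0$. Consequently $2y\,\partial_yK|_{E_F}=K-E_0\,\partial_\mu K$.

At $E_0=1$ the left side equals $8\sigma\eta^2T$. On the right, $\partial_\mu=\mathcal L-\partial_p$ gives

$$\partial_\mu K=4\sigma+4\int_0^\infty\mathcal L(b^2/c)\,dp .$$

Equations (3)–(5) imply $2p\mathcal L\beta=1-\beta$ and $2p\mathcal Lc=p+\eta-J$. Substituting these, we obtain

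$$\mathcal A=\eta\int_0^\infty\left[D\Big(\beta+\frac{\beta-1}p\Big)+\frac{D^2}2\Big(1+\frac{\eta-J}p\Big)\right]dp-1-\ln\frac1\sigma . \tag{16}$$

Now let $\sigma\ge\frac12$. Then $E^2\ge1+\epsilon^2$ and $\beta\le1$. With $\lambda=1-(\eta-J)/p$, Eqs. (7) and (16) give

$$\mathcal B\le\eta\int_0^\infty\Big(D\beta-\frac\lambda2D^2\Big)dp-1-\ln\frac1\sigma .$$

In this range $|dv^2/d\epsilon|\le\frac12$ and $v^2/Z\le\frac12$. Hence $\eta-j\le(\epsilon+t)/2$, which averages to $\eta-J\le2p/3$. We also have $\eta-J\le\frac12$. Therefore

$$\lambda\ge\lambda_-\equiv\max\Big(\frac13,\,1-\frac1{2p}\Big),$$

and the integrand is at most $\beta^2/2\lambda_-$.

Minkowski's inequality applied to Eq. (3) gives

$$\int_0^\infty\beta^2dp\le\Big(\int_0^1\frac{du}{\sqrt{1-u^2}}\Big)^2\int_0^\infty\frac{d\epsilon}{1+\epsilon^2}=\frac{\pi^3}8 .$$

Since $\beta^2\le1$ and $1/\lambda_-$ is non-increasing,

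$$\int_0^\infty\frac{\beta^2dp}{2\lambda_-}\le\int_0^{\pi^3/8}\frac{dp}{2\lambda_-}=\frac34+\frac{\pi^3}{16}+\frac14\ln\Big(\frac{\pi^3}2-2\Big)<3.34 .$$

The function $[1+\ln(1/\sigma)]/\eta$ increases on $[\frac12,1)$, starting from $2+2\ln2>3.38$. This proves (B).

### BCS and BEC Limits

For $\sigma\to0$, put $\delta=p-\mu$ and write

$$\beta=\frac1{2\sqrt p}\int_{-\mu}^{\delta}\frac{d\xi}{\sqrt{(\xi^2+\Delta^2)(\delta-\xi)}}.$$

Suppose $\Delta\le\delta\le1$. The range $|\xi|\le\delta/2$ contributes $\delta^{-1/2}[2\ln(\delta/\Delta)+O(1)]$ to the integral, and the rest contributes $O(\delta^{-1/2})$. Also $c=L+O(1)$ for $\frac12\le p\le2$, because $0\le J\le1$. The terms $D\beta(1+1/p)$ in Eq. (16) therefore give

$$\frac2L\int_\Delta^1\ln^2\Big(\frac\delta\Delta\Big)\frac{d\delta}\delta+O(L)=\frac23L^2+O(L).$$

The other terms contribute $O(L)$ in this range. In the remaining ranges we have the following estimates.

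- For $p\le\frac12$, the functions $\beta$, $D$ and $(\beta-1)/p$ are bounded, and $\eta-J=O(\min(1,p/\sigma))$.
- For $p\ge\frac12$ and $\delta\le\Delta$, rescaling the integral gives $\beta=O((|\delta|+\Delta)^{-1/2})$.
- For $\delta\ge1$, we have $\beta=O((L+\ln p)/p)$ and $c\ge L+\frac12\ln p$.

Each range contributes at most $O(L)$. The same estimates give $\int D^2dp=O(L)$, which proves the BCS part of (C). The leading term comes from $q$ just above $2k_F$, so its origin is the Friedel mechanism of Ref. [9].

For $\sigma\to1$, put $p=\eta z$. Equations (4) and (12) give $\eta D\to(1+z/2)^{-1}$ and $\dot c\to1$ at fixed $z$. They also give $\dot c\le\frac32$ everywhere. For $p\le1$, Eq. (9) gives $c\ge p/4+\eta/6$, which justifies dominated convergence. The range $p\ge1$ contributes $O(1)$, since $\psi\le1/E$ and $\beta$ is square integrable. Finally, $\int D\langle\psi\rangle dp=O(\ln(1/\eta))$.

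It follows that $\eta T\to2$ and $\eta\int D^2dp\to2$. Thus $\mathcal A\sim3\eta\sim6E_F/\epsilon_b$ and $\mathcal B\to-2$, completing (C).

As a check, the Huang–Meng depletion [2] of molecules with mass $2m$, disorder strength $4\gamma$ and interaction energy $2E_F$ is

$$\int\frac{d^2q}{(2\pi)^2}\frac{4\gamma}{(q^2/2+4E_F)^2}=\frac{2}{\pi k_F\ell}.$$

This agrees with $\mathcal B=-2$.

We can now compare with Ref. [5], where the gap correction changes sign at $\ln(k_Fa_{2D})\simeq-0.015$ and disappears in the BCS limit. In that convention $\mu\le0$ means $\ln(k_Fa_{2D})\le0.116$. By (A), the mean-square correction never changes sign. By (B), the mean-gap correction changes sign only above $0.116$. By (C), both relative corrections grow as $\ln^2(k_Fa_{2D})$ on the BCS side.

### Smooth Disorder and Superfluid Density

The enhancement (A) requires short wavelengths in the potential. To first order in $p$, Eqs. (3) and (4) give

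$$a=\eta-\tfrac43\sigma\eta p,\qquad\beta=1+\tfrac23\mu p,\qquad c=a+\frac{1+2\sigma}{6\sigma}p .$$

In the original units this means $\chi=1-(1+2\sigma)q^2/24E_F+O(q^4)$. For a slowly varying potential, Eq. (2) then yields

$$\delta\overline{\Delta^2}=-\frac{\sigma\eta}{6E_F}\,\overline{(\nabla V)^2}<0 .$$

Smooth disorder and white noise therefore change the contact in opposite directions at every coupling.

Stronger pairing also does not imply a larger superfluid density $n_s$. Leggett's variational argument [13] imprints a phase $\phi(\mathbf r)$ on each fermion, at an energy cost $\int n(\mathbf r)(\nabla\phi)^2$. Minimizing at fixed mean phase gradient gives, to second order in 2D,

$$\frac{n_s}n\le1-\frac{\overline{\delta n^2}}{2n^2},\qquad\delta n_q=-2\nu\chi V_q .$$

Since $\chi>0$, the superfluid fraction decreases at every coupling.

## 4. Conclusion

We have obtained the first-order effect of white-noise disorder on the 2D mean-field Fermi superfluid at arbitrary binding energy.

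(i) The static response and the equation of state are given by Eqs. (3), (4) and (6).

(ii) The mean-square gap, and with it the contact, increases throughout the crossover.

(iii) The mean gap decreases for $\mu\le0$, with relative change $-1/(\pi k_F\ell)$ in the BEC limit.

(iv) In the BCS limit the mean gap increases by the fraction $\ln^2(E_F/\Delta)/(3\pi k_F\ell)$.

These are statements about the coefficient of $\gamma$ at fixed coupling. The limit $\gamma\to0$ is taken first, so the diffusive regime is not covered. As in Ref. [5], we omit quantum fluctuations of the pairing field, which are quantitatively important in 2D [14]. We have not computed the condensate fraction away from the BEC limit, nor shown that $\mathcal B$ has only one zero.
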